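\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[hmargin=2.5cm,vmargin=3cm,paper=a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathcal T}
\newcommand{\C}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sch}{\mathcal S}
\newcommand{\1}{\mathbf 1}
\newcommand{\BR}{\mathbf{BRP}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Faber--Schauder coordinates for branched rough paths]{Faber--Schauder coordinates on the space of branched rough paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Tapia and Zambotti that a Banach space of H\"older functions acts freely and transitively on the space of branched rough paths. We expand each component of a rough path in a Faber--Schauder series, as if it were the increment of a function. The sums of these series are global coordinates, and the action is translation in these coordinates. Apart from the classical Sewing Lemma for the high levels, the proof needs one estimate, which is obtained by summing two geometric series.
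\end{abstract}

\maketitle

\section{Introduction}

Rough paths, due to Lyons \cite{Lyons}, equip an irregular path with substitutes for its iterated integrals. In Gubinelli's branched version \cite{Gub10} these substitutes are indexed by rooted trees, as they often are in Hairer's regularity structures \cite{Hairer}. They must obey both a non-linear algebraic relation and a family of H\"older bounds, so it is not clear how one of them can be modified without violating either requirement. This question arises in renormalisation \cite{BCFP}. Tapia and Zambotti \cite{TZ} answered it by describing all possible modifications, and the purpose of this paper is to give a simpler proof of their result.

Let $\T$ be the set of non-empty, non-planar rooted trees with nodes decorated by $\{1,\dots,d\}$. We write $|\tau|$ for the number of nodes of a tree or forest $\tau$, and $\T_n$ for the set of trees with at most $n$ nodes. Let $\HH$ be the Butcher--Connes--Kreimer Hopf algebra, which is spanned by forests, and let $(G,\star)$ be its group of characters, see Section \ref{sec:prelim}. For $X\colon[0,1]^2\to G$ we abbreviate $X^\tau_{st}\coloneqq\langle X_{st},\tau\rangle$. Constants implicit in $\lesssim$ may depend on the trees and paths at hand, but never on the time variables.

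\begin{dfn}[Gubinelli \cite{Gub10}]
Let $0<\gamma<1$. The set $\BR^\gamma$ of branched $\gamma$-rough paths consists of the maps $X\colon[0,1]^2\to G$ that obey Chen's rule
\[
X_{su}\star X_{ut}=X_{st},\qquad s,u,t\in[0,1],
\]
and, for every forest $\tau$, the bound
\begin{equation}\label{eq:bound}
|X^\tau_{st}|\lesssim|t-s|^{\gamma|\tau|},\qquad s,t\in[0,1].
\end{equation}
\end{dfn}

Since characters are multiplicative, it is enough to check \eqref{eq:bound} on trees. For functions $f$ of one variable and $A$ of two variables, set
\[
\delta f_{st}\coloneqq f_t-f_s,\qquad \delta A_{sut}\coloneqq A_{st}-A_{su}-A_{ut}.
\]
Chen's rule prescribes $\delta X^\tau$ in terms of smaller trees. Let $N\coloneqq\lfloor\gamma^{-1}\rfloor$. If $|\tau|>N$, the Sewing Lemma then provides exactly one $X^\tau$ satisfying \eqref{eq:bound}. If $|\tau|\le N$, that lemma does not apply, and a solution can be changed by the increment of any $\gamma|\tau|$-H\"older function. This suggests parametrizing $\BR^\gamma$ by the Banach space
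\[
\C^\gamma\coloneqq\big\{(g^\tau)_{\tau\in\T_N}:\ g^\tau\in C^{\gamma|\tau|}([0,1]),\ g^\tau_0=0\big\}.
\]
The difficulty is that a change on one tree alters the equations for the larger trees, and these must be solved again in the range $|\tau|\le N$.

A \emph{subtree} of a tree is a non-empty connected set of its nodes, with their decorations, rooted at the node nearest to the original root. We say that $\tau$ \emph{contains} $\sigma$, and write $\sigma\subseteq\tau$, if $\sigma$ is isomorphic to a subtree of $\tau$. We write $\sigma\subsetneq\tau$ if moreover $\sigma\ne\tau$, which forces $|\sigma|<|\tau|$.

\begin{thm}[Tapia--Zambotti {\cite[Theorem 1.2]{TZ}}]\label{thm:main}
Let $0<\gamma<1$ with $\gamma^{-1}\notin\N$. The additive group $\C^\gamma$ has an action $(g,X)\mapsto gX$ on $\BR^\gamma$ with the following properties.
\begin{enumerate}
\item For all $g,g'\in\C^\gamma$ and $X\in\BR^\gamma$, one has $g'(gX)=(g+g')X$.
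\item If $g^\tau$ is the only non-zero component of $g$, then $(gX)^\tau=X^\tau+\delta g^\tau$, and $(gX)^\sigma=X^\sigma$ for every tree $\sigma\in\T$ that does not contain $\tau$.
\item For all $X,X'\in\BR^\gamma$, the equation $gX=X'$ has exactly one solution $g\in\C^\gamma$.
\end{enumerate}
\end{thm}

\begin{crl}\label{crl:main}
Under the same assumption, $g\mapsto gX$ is a bijection from $\C^\gamma$ onto $\BR^\gamma$ for each $X\in\BR^\gamma$, and every $\gamma$-H\"older path in $\R^d$ lifts to a branched $\gamma$-rough path.
\end{crl}

From now on we fix $\gamma$ as in Theorem \ref{thm:main}. Thus $\gamma|\tau|<1$ if $|\tau|\le N$, and $\gamma|\tau|>1$ otherwise.

\subsection{Outline of our approach}
The proof in \cite{TZ} makes the extension theorem of Lyons and Victoir \cite{LV} constructive by means of the Baker--Campbell--Hausdorff formula. It then extends that theorem to anisotropic geometric rough paths, and transfers the result to trees through the Hairer--Kelly map \cite{HK}. Bailleul and Hoshino \cite{BH} obtained a parametrization from paracontrolled calculus.

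The closest work, and the simplest earlier proof that we know of, is that of Broux and Zambotti \cite{BZ}. They prove a Sewing Lemma for exponents below $1$ and apply it one tree at a time. The work lies in that lemma \cite[Theorem 2.8]{BZ}. A function is defined recursively on the dyadic numbers, and its error is bounded on consecutive dyadics. Two further recursions carry the bound to arbitrary pairs of dyadics, and a density argument extends it to $[0,1]$.

We keep their induction over trees and remove these analytic steps. Let $J$ run over the dyadic intervals $[k2^{-n},(k+1)2^{-n}]\subseteq[0,1]$. We always denote by $a<b$ the endpoints of $J$, by $m$ its midpoint, and by
\[
\varphi_J(t)\coloneqq|J|^{-1}\operatorname{dist}(t,\R\setminus J)
\]
the tent of height $1/2$ over $J$. For $A\colon[0,1]^2\to\R$ we consider the series
\begin{equation}\label{eq:S}
(\Sch A)_t\coloneqq tA_{01}+\sum_{n\ge0}\ \sum_{|J|=2^{-n}}(A_{am}-A_{mb})\,\varphi_J(t).
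\end{equation}
For $A=\delta f$ this is the Faber--Schauder series of $f-f_0$. Theorem \ref{thm:main} will follow from

\begin{thm}\label{thm:coord}
The formula $\Phi(X)\coloneqq(\Sch X^\tau)_{\tau\in\T_N}$ defines a bijection $\Phi\colon\BR^\gamma\to\C^\gamma$.
\end{thm}

The action is then $gX\coloneqq\Phi^{-1}(\Phi(X)+g)$. Like the one in \cite{TZ} it is not canonical, and we do not claim that the two coincide.

The simplification comes from two observations. First, for any fixed $s$, the function $A$ is the increment of $A_{s\,\cdot}$ minus $\delta A_{s\,\cdot\,\cdot}$. Since $\Sch$ reproduces increments exactly, the error $A_{st}-\delta(\Sch A)_{st}$ is an explicit series in $\delta A$, for all real $s,t$ at once. Second, Chen's rule makes $\delta X^\tau_{suv}$ small as soon as $v$ is close to $u$, wherever $s$ is. This allows the series to be bounded term by term. Our estimate is therefore less general than the lemma of \cite{BZ}, which does not assume this smallness, but it is all that rough paths require.

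The ingredients have a history. Splitting a Faber--Schauder series at the scale $|t-s|$ is Ciesielski's argument \cite{Cie}, and Gubinelli, Imkeller and Perkowski \cite{GIP} base a theory of rough integration on such series. Comparing a multiscale expansion with a germ frozen at a base point is the mechanism of Hairer's reconstruction theorem \cite{Hairer}, which has been used to construct second-level lifts, see for example \cite{LPT}. The operator $\Sch$ is itself a close relative of the integration map of \cite{BZ}, see Remark \ref{rmk:BZ}. Our contribution is the direct proof of Proposition \ref{prp:key}, which needs no recursion over scales, no chaining and no extension from the dyadics.

\medskip
\noindent\textbf{Outline.} Section \ref{sec:prelim} collects standard facts. In Section \ref{sec:constr} we prove the estimate on $\Sch$ and construct a rough path with prescribed coordinates. In Section \ref{sec:action} we deduce the theorems above, and add an explicit formula and a continuity statement. Section \ref{sec:persp} comments on the scope of the method.

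\section{Preliminaries}\label{sec:prelim}

\subsection{Trees and characters}
As an algebra, $\HH$ is the polynomial algebra over $\R$ generated by $\T$. Its monomials are the forests, and its unit is the empty forest $\1$. The coproduct \cite{CK,Gub10} is given on a tree by
\[
\Delta\tau=\tau\otimes\1+\1\otimes\tau+\sum_C P^C(\tau)\otimes R^C(\tau).
\]
Here $C$ runs over the non-empty sets of edges that meet each path from the root at most once. After these edges are removed, $R^C(\tau)$ is the tree containing the root and $P^C(\tau)$ is the forest of the other trees. A character is a unital algebra morphism $\HH\to\R$, so it can be prescribed arbitrarily on $\T$. The characters form a group $G$ for the product $\langle X\star Y,\tau\rangle=\langle X\otimes Y,\Delta\tau\rangle$, whose unit $\varepsilon$ vanishes on $\T$. On a tree $\tau$, Chen's rule reads
\begin{equation}\label{eq:F}
\delta X^\tau=F^\tau,\qquad\text{where}\quad F^\tau_{suv}\coloneqq\sum_C X^{P^C(\tau)}_{su}\,X^{R^C(\tau)}_{uv}.
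\end{equation}
Note that $F^\tau$ involves only the components $X^\sigma$ with $\sigma\subsetneq\tau$.

\begin{lmm}\label{lmm:F}
If $X\colon[0,1]^2\to G$ satisfies \eqref{eq:bound} on all trees $\sigma\subsetneq\tau$, then
\[
|F^\tau_{suv}|\lesssim|v-u|^\gamma\max(|u-s|,|v-u|)^{\gamma|\tau|-\gamma},\qquad s,u,v\in[0,1].
\]
\end{lmm}

\begin{proof}
Each term of \eqref{eq:F} is $\lesssim|u-s|^{\gamma(|\tau|-r)}|v-u|^{\gamma r}$, where $r=|R^C(\tau)|\ge1$.
\end{proof}

By a \emph{path} we mean a family $x=(x^\tau)_{\tau\in\T}$ of continuous functions $[0,1]\to\R$ that vanish at $0$. We view $x_t$ as the character with values $x^\tau_t$, and call $X_{st}\coloneqq x_s^{-1}\star x_t$ the \emph{increment} of $x$. It satisfies Chen's rule automatically.

\begin{lmm}\label{lmm:path}
If $X$ is the increment of a path $x$, then for every tree $\tau$
\begin{equation}\label{eq:Xx}
X^\tau_{st}=\delta x^\tau_{st}-F^\tau_{0st}.
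\end{equation}
The function $X^\tau$ is continuous and depends only on the $x^\sigma$ with $\sigma\subseteq\tau$, and $F^\tau$ depends only on the $x^\sigma$ with $\sigma\subsetneq\tau$. Every $X\in\BR^\gamma$ is the increment of a path.
\end{lmm}

\begin{proof}
Since $X_{0t}=x_t$, formula \eqref{eq:Xx} is \eqref{eq:F} at the times $0,s,t$. The next assertions follow from it by induction on $|\tau|$. If $X\in\BR^\gamma$, set $x_t\coloneqq X_{0t}$. Chen's rule gives $x_0=\varepsilon$, $X_{st}=x_s^{-1}\star x_t$ and \eqref{eq:Xx}. By \eqref{eq:bound} and Lemma \ref{lmm:F}, each $x^\tau$ is then $\gamma$-H\"older, hence continuous.
\end{proof}

\subsection{Two classical results}
The first is Faber's expansion \cite{Faber}.

\begin{lmm}\label{lmm:faber}
If $f\colon[0,1]\to\R$ is continuous, then $\Sch\delta f$ converges uniformly to $f-f_0$.
\end{lmm}

\begin{proof}
The coefficient of $\varphi_J$ is $2f_m-f_a-f_b$, and $\varphi_J(m)=1/2$. By induction on $n$, the partial sum with $|J|>2^{-n}$ is therefore the piecewise linear interpolant of $f-f_0$ at the multiples of $2^{-n}$.
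\end{proof}

The second is the usual Sewing Lemma. As in the earlier proofs, it serves only for the trees with $|\tau|>N$.

\begin{lmm}[{\cite[Proposition 1]{Gub04}, \cite[Lemma 2.1]{FdLP}}]\label{lmm:sewing}
Let $\theta>1$ and let $A\colon[0,1]^2\to\R$ be continuous, with $|\delta A_{sut}|\lesssim|t-s|^\theta$ for $s\le u\le t$. Then there is a continuous $I\colon[0,1]\to\R$ with $I_0=0$ and $|A_{st}-\delta I_{st}|\lesssim|t-s|^\theta$ for $s\le t$.
\end{lmm}

\section{Construction of rough paths}\label{sec:constr}

The following estimate is the analytic content of the paper.

\begin{prp}\label{prp:key}
Let $\gamma\le\theta<1$ and let $A\colon[0,1]^2\to\R$ be continuous, with
\begin{equation}\label{eq:hyp}
|\delta A_{suv}|\le K|v-u|^\gamma\max(|u-s|,|v-u|)^{\theta-\gamma},\qquad s,u,v\in[0,1].
\end{equation}
Then $\Sch A$ converges uniformly to a continuous function vanishing at $0$, and
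\[
|A_{st}-\delta(\Sch A)_{st}|\le C_{\gamma,\theta}\,K|t-s|^\theta,\qquad s,t\in[0,1].
\]
\end{prp}

\begin{proof}
Fix $s$ and put $y_v\coloneqq A_{sv}$ and $B_{uv}\coloneqq\delta A_{suv}$, so that $A=\delta y-B$. The series $\Sch B$ converges uniformly, because $|B_{uv}|\le K|v-u|^\gamma$ and tents of equal width do not overlap. By Lemma \ref{lmm:faber}, $\Sch A$ converges uniformly to $y-y_0-\Sch B$. Since $y_s=-B_{ss}=0$, we get
\begin{equation}\label{eq:error}
A_{st}-\delta(\Sch A)_{st}=(t-s)B_{01}+\sum_J(B_{am}-B_{mb})\big(\varphi_J(t)-\varphi_J(s)\big).
\end{equation}

Let $h\coloneqq|t-s|>0$. An interval $J$ contributes only if its interior contains $s$ or $t$, so at most two intervals of each length $\ell=2^{-n}$ contribute. Their points lie within $h+\ell$ of $s$, whence
\[
|B_{am}-B_{mb}|\le4K\ell^\gamma\max(h,\ell)^{\theta-\gamma},\qquad|\varphi_J(t)-\varphi_J(s)|\le\min(1,h/\ell).
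\]
As $|B_{01}|\le K$, the absolute value of \eqref{eq:error} is at most
\[
Kh+8Kh^{\theta-\gamma}\sum_{\ell\le h}\ell^\gamma+8Kh\sum_{\ell>h}\ell^{\theta-1}
\le\Big(1+\frac8{1-2^{-\gamma}}+\frac8{1-2^{\theta-1}}\Big)Kh^\theta.\qedhere
\]
\end{proof}

\begin{prp}\label{prp:onto}
The map $\Phi$ is well defined and sends $\BR^\gamma$ onto $\C^\gamma$.
\end{prp}

\begin{proof}
For the tree $\tau$ under consideration we write $\theta\coloneqq\gamma|\tau|$.

\smallskip
\noindent\textbf{Step 1.} Let $X\in\BR^\gamma$ and $|\tau|\le N$. By Lemmas \ref{lmm:F} and \ref{lmm:path}, Proposition \ref{prp:key} applies to $A=X^\tau$. Together with \eqref{eq:bound} it gives $|\delta(\Sch X^\tau)_{st}|\lesssim|t-s|^\theta$. Hence $\Phi(X)\in\C^\gamma$.

\smallskip
\noindent\textbf{Step 2.} Let $f\in\C^\gamma$. We choose the components $x^\tau$ of a path by induction on $|\tau|$, in such a way that its increment satisfies \eqref{eq:bound} on $\tau$, and $\Sch X^\tau=f^\tau$ if $|\tau|\le N$. By Lemma \ref{lmm:path}, later choices do not affect these properties.

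Suppose that all trees smaller than $\tau$ have been treated. Let $A$ be the function $X^\tau$ obtained by setting the remaining components of $x$ to zero. It is continuous, and $\delta A=F^\tau$ obeys the bound of Lemma \ref{lmm:F}. By \eqref{eq:Xx}, an arbitrary choice of $x^\tau$ gives
\[
X^\tau=A+\delta x^\tau.
\]

If $|\tau|\le N$, Proposition \ref{prp:key} applies to $A$, and we take $x^\tau\coloneqq f^\tau-\Sch A$. Then $X^\tau=\delta f^\tau+(A-\delta\Sch A)$ satisfies \eqref{eq:bound}, and $\Sch X^\tau=\Sch A+x^\tau=f^\tau$ by Lemma \ref{lmm:faber}.

If $|\tau|>N$, Lemma \ref{lmm:sewing} applies to $A$, and we take $x^\tau\coloneqq-I$. This gives \eqref{eq:bound} for $s\le t$. The case $s>t$ follows from Lemma \ref{lmm:F}, since $X^\tau_{st}=-X^\tau_{ts}-F^\tau_{sts}$ by \eqref{eq:F}.

The increment $X$ of the resulting path belongs to $\BR^\gamma$, and $\Phi(X)=f$.
\end{proof}

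\begin{rmk}\label{rmk:BZ}
The recursion in the proof of \cite[Theorem 2.8]{BZ} can be rewritten as $I_0=0$, $I_1=A_{01}$ and $I_m=\frac12(I_a+I_b)+A_{am}-\frac12A_{ab}$. Its solution is the series \eqref{eq:S} with $2A_{am}-A_{ab}$ in place of $A_{am}-A_{mb}$. These two coefficients agree on increments, so under \eqref{eq:hyp} the proof of Proposition \ref{prp:key} applies to that map as well. The symmetric treatment of the two halves of $J$ in \eqref{eq:S} is in the spirit of \cite{LV}.
\end{rmk}

\section{An action on branched rough paths}\label{sec:action}

We extend each $g\in\C^\gamma$, and in particular each $\Phi(X)$, by setting $g^\sigma\coloneqq0$ for $|\sigma|>N$. The next result gives both the injectivity of $\Phi$ and point (2) of Theorem \ref{thm:main}.

\begin{prp}\label{prp:tri}
Let $X,Y\in\BR^\gamma$, $g\coloneqq\Phi(Y)-\Phi(X)$ and $\sigma\in\T$. If $g^\rho=0$ for all $\rho\subsetneq\sigma$, then $Y^\sigma=X^\sigma+\delta g^\sigma$.
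\end{prp}

\begin{proof}
We argue by induction on $|\sigma|$. If $\rho\subsetneq\sigma$, then $g$ vanishes on $\rho$ and on all its subtrees, so $Y^\rho=X^\rho$ by the induction hypothesis. Therefore $X$ and $Y$ have the same $F^\sigma$, and \eqref{eq:Xx} gives $Y^\sigma-X^\sigma=\delta k$ for a function $k$ with $k_0=0$. By \eqref{eq:bound}, $k$ is H\"older with exponent $\gamma|\sigma|$. If $|\sigma|>N$, this exponent exceeds $1$ and $k=0=g^\sigma$. Otherwise $k=\Sch\delta k=\Sch Y^\sigma-\Sch X^\sigma=g^\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coord}]
The map $\Phi$ is onto by Proposition \ref{prp:onto}. If $\Phi(X)=\Phi(Y)$, then $X$ and $Y$ agree on every tree by Proposition \ref{prp:tri}, so $X=Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{crl:main}]
Set $gX\coloneqq\Phi^{-1}(\Phi(X)+g)$. This is the action of $\C^\gamma$ on itself by translations, transported by the bijection $\Phi$, so (1) and (3) hold. Let $g$ and $\tau$ be as in (2). If $\sigma=\tau$, or if $\sigma$ does not contain $\tau$, then $g^\rho=0$ for all $\rho\subsetneq\sigma$. Proposition \ref{prp:tri} gives $(gX)^\sigma=X^\sigma+\delta g^\sigma$, which is (2).

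The first claim of the corollary restates (3). For the second, note that $F^\tau=0$ when $|\tau|=1$, so that $X^\tau=\delta\Phi(X)^\tau$ by \eqref{eq:Xx} and Lemma \ref{lmm:faber}. Given a $\gamma$-H\"older path $z$ in $\R^d$, take $f^{\bullet_i}\coloneqq z^i-z^i_0$ on the one-node trees and $f^\tau\coloneqq0$ on the others. Then $\Phi^{-1}(f)$ lifts $z$.
\end{proof}

\subsection{Explicit formula and continuity}
This subsection is not needed for the results above. Formula \eqref{eq:error} with $A=X^\tau$ describes $X=\Phi^{-1}(f)$ directly: for $|\tau|\le N$ and all $s,t\in[0,1]$,
\begin{equation}\label{eq:explicit}
X^\tau_{st}=\delta f^\tau_{st}+(t-s)F^\tau_{s01}+\sum_J\big(F^\tau_{sam}-F^\tau_{smb}\big)\big(\varphi_J(t)-\varphi_J(s)\big).
\end{equation}
The series converges absolutely, and $F^\tau$ involves only smaller trees.

The continuity proved in \cite{BH,BZ} for the parametrizations constructed there also holds for $\Phi$. Write $\|A\|_\tau\coloneqq\sup_{s\ne t}|A_{st}|/|t-s|^{\gamma|\tau|}$. We give $\BR^\gamma$ the distance $\sum_{\tau\in\T_N}\|X^\tau-Y^\tau\|_\tau$, and $\C^\gamma$ the norm $\sum_{\tau\in\T_N}\|\delta g^\tau\|_\tau$.

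\begin{prp}
The maps $\Phi$ and $\Phi^{-1}$, and hence the action, are Lipschitz on bounded sets.
\end{prp}

\begin{proof}
Let $X,Y\in\BR^\gamma$, $g\coloneqq\Phi(Y)-\Phi(X)$ and $|\tau|\le N$. Suppose that $\|X^\sigma\|_\sigma,\|Y^\sigma\|_\sigma\le M$ for all $\sigma\subsetneq\tau$. We replace the factors of $X$ by those of $Y$ one at a time in \eqref{eq:F}, and bound each term as in Lemma \ref{lmm:F}. This shows that $A=Y^\tau-X^\tau$ satisfies \eqref{eq:hyp} with $\theta=\gamma|\tau|$ and $K=C_M\sum_{\sigma\subsetneq\tau}\|Y^\sigma-X^\sigma\|_\sigma$. By Proposition \ref{prp:key},
\[
\|Y^\tau-X^\tau-\delta g^\tau\|_\tau\le C'_M\sum_{\sigma\subsetneq\tau}\|Y^\sigma-X^\sigma\|_\sigma.
\]
This proves the claim for $\Phi$. Taking $X\equiv\varepsilon$, for which $\Phi(X)=0$, an induction on $|\tau|$ shows that $\Phi^{-1}$ maps bounded sets to bounded sets. A second induction with the same inequality then gives the Lipschitz bound for $\Phi^{-1}$.
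\end{proof}

\section{Perspectives}\label{sec:persp}

The shape of the trees matters only for point (2) of Theorem \ref{thm:main}. The proof of Theorem \ref{thm:coord} applies to any connected graded Hopf algebra that is a polynomial algebra on homogeneous generators, finitely many in each degree. One replaces trees by generators, and reads $\sigma\subsetneq\tau$ as $|\sigma|<|\tau|$. The shuffle algebra is of this kind, with the Lyndon words as generators \cite{Radford}, so the argument also yields the Lyons--Victoir theorem for geometric rough paths in $\R^d$ when $\gamma^{-1}\notin\N$. This level of generality was already reached in \cite{BZ}.

Formula \eqref{eq:explicit} is not local, since the long intervals $J$ make $X_{st}$ depend on the coordinates outside $[s,t]$. Some non-locality is unavoidable: Chevyrev and Ferrucci \cite{CF} show that for $\gamma\le1/2$ no lift of all planar $\gamma$-H\"older paths is both local and homogeneous.

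Finally, $\Phi(X)$ is a linear function of the values of $X$ on dyadic intervals. It would be interesting to describe its law for the usual lifts of Gaussian processes, and to express the renormalisation maps of \cite{BCFP} in these coordinates.

\end{document}
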